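\documentclass[aps,pre,preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Realizable time-scales and spectra for the joint cascade of
energy and helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which energy and helicity spectra can be sustained by the
Navier--Stokes equations when the force acts only on the largest scales.
Kurien, Taylor and Matsumoto (Phys.\ Rev.\ E {\bf 69}, 066313 (2004)) argued
on phenomenological grounds for a joint cascade governed by a helical
time-scale, with $k^{-4/3}$ spectra ending at $k_h=(h/\nu^3)^{1/5}$. We prove
that these spectra and their fluxes occur in exact solutions. They are one
case of a general result: the Schwarz inequality $|H(k)|\le 2kE(k)$ is the
only restriction. Any continuous finite-energy pair of spectra obeying it
strictly is attained exactly, up to any chosen wavenumber, by a stationary,
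homogeneous, isotropic ensemble of smooth solutions. In a periodic box any
admissible pair is attained, to arbitrary accuracy, by a time-periodic flow
which is forced at $k\le\sqrt2$ and attracts every Leray--Hopf solution. It
follows that energy and helicity can have different transfer times and
different dissipation wavenumbers, that a $k^{-4/3}$ bottleneck does not
require helicity, and that parity need not be restored in the inertial range.
The forces are specially designed and the flows are intermittent, so the
result does not say which spectrum is selected by ordinary stirring.
\end{abstract}
\pacs{47.27.Gs, 47.27.Jv, 47.10.ad}
\maketitle

Three-dimensional inviscid flow conserves helicity as well as energy
\cite{Moreau,Moffatt}, and a fluid stirred at large scales can pass both
quantities to small scales. If both transfers take place on Kraichnan's shear
time $\tau_E\sim(k^3E)^{-1/2}$ \cite{Kraichnan71}, both spectra scale as
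$k^{-5/3}$ \cite{BFLLM73}. Kurien, Taylor and Matsumoto \cite{KTM04}
introduced a second time, $\tau_H\sim(k^2|H|/2)^{-1/2}$. They proposed that it
takes over at high wavenumbers, where it would give $k^{-4/3}$ spectra,
explain the bottleneck, and end the cascade at $k_h=(h/\nu^3)^{1/5}$. The
simulations of \cite{MAP06} were found compatible with a $k^{-4/3}$
bottleneck, whereas those of \cite{SDB17} made a helical origin for it appear
unlikely. Two other end points for the helicity cascade have been put forward
\cite{DitGiu01,CCE03}. We ask here which of these possibilities, and which
others, are allowed by the equations of motion.

We first fix the quantities to be prescribed. The velocity satisfies
\begin{equation}
\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}+\nabla p
=\nu\Delta{\bf u}+{\bf f},\qquad \nabla\cdot{\bf u}=0 .
\label{NS}
\end{equation}
In a periodic box of side $2\pi$ all fields have zero mean. We write
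$\langle\cdot\rangle$ for the average over the box and $\|\cdot\|$ for the
corresponding root mean square. The spectra are the time averages
\[
E(k)=\sum_{|{\bf k}|=k}\tfrac12\overline{|\tilde{\bf u}({\bf k})|^2},\qquad
H(k)=\sum_{|{\bf k}|=k}\overline{\tilde{\bf u}^*({\bf k})\cdot
(i{\bf k}\times\tilde{\bf u}({\bf k}))}.
\]
For a stationary, homogeneous, isotropic ensemble in unbounded space, $E$ and
$H$ are the corresponding spectral densities. Isotropy refers to proper
rotations only. In either setting
\begin{equation}
|H(k)|\le 2kE(k).
\label{schwarz}
\end{equation}
The dissipation rates are $\varepsilon=2\nu\int k^2E\,dk$ and
$h=2\nu\int k^2H\,dk$, with sums replacing integrals in the box. If the force
has no component above $k_f$, stationarity gives the nonlinear fluxes through
any $k\ge k_f$ as
\begin{equation}
\Pi_E(k)=2\nu\int_k^\infty q^2E(q)\,dq,\qquad
\Pi_H(k)=2\nu\int_k^\infty q^2H(q)\,dq .
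\label{flux}
\end{equation}
The transfer times are then
\begin{equation}
t_E(k)=\frac{kE(k)}{\Pi_E(k)},\qquad t_H(k)=\frac{kH(k)}{\Pi_H(k)} .
\label{times}
\end{equation}
The phenomenologies above identify these times with $\tau_E$ or $\tau_H$. We
will prove three statements which show how much freedom they actually have.

In the box, a {\it target} is a pair of finite sequences $E_*(K)$, $H_*(K)$,
$K=1,\dots,N$, which obey Eq.~(\ref{schwarz}) and are not identically zero. We
set them to zero at all other radii and measure the error by
\begin{equation}
d=\sum_k k^2\big(|E(k)-E_*(k)|+|H(k)-H_*(k)|\big).
\label{dist}
\end{equation}
This controls the errors in the dissipation rates and fluxes as well as in the
spectra.

(I) {\it For every target, every $\nu>0$ and every $\delta>0$ there is a
smooth time-periodic force, confined to $k\le\sqrt2$, for which
Eq.~(\ref{NS}) has a smooth time-periodic solution with $d<\delta$. Every
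Leray--Hopf solution with this force converges to it exponentially in the norm
$\|\cdot\|$, and so has the same long-time averages $E(k)$ and $H(k)$.}

By a Leray--Hopf solution we mean a weak solution which satisfies the energy
inequality from almost every starting time. When the spectra of any flow are
collected in unit shells $K-1<k\le K$, they obey Eq.~(\ref{schwarz}). Thus (I)
identifies the closure of the set of attainable shell spectra. In unbounded
space the approximation can be made exact.

(II) {\it Let $\nu>0$ and $0<k_f<k_m$. Let $E_*$ and $H_*$ be continuous on
$(0,k_m]$, with $E_*$ integrable and $|H_*|<2kE_*$. Let
$\varepsilon>2\nu\int_0^{k_m}k^2E_*\,dk$, and let $h$ be any real number. Then
there is a stationary, homogeneous, isotropic ensemble of smooth solutions of
Eq.~(\ref{NS}), of finite mean energy and forced only at $k\le k_f$, which has
$E=E_*$ and $H=H_*$ on $(0,k_m]$ and has dissipation rates $\varepsilon$ and
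$h$.}

Both inequalities in (II) are necessary if equality is allowed, so only their
boundary cases are left undecided. The flows in (I) and (II) are nearly at
rest for most of the time. The third statement shows that, at small viscosity,
the shape of the spectra remains arbitrary even if the total energy is kept
almost constant.

(III) {\it Fix a target, with total energy ${\cal E}=\sum_KE_*(K)$, and
$\delta>0$. There are $C$ and $\nu_0>0$ such that for every $\nu\le\nu_0$
there is a smooth solution for $t\ge0$, forced at $k\le\sqrt2$, with
$|{\bf f}|\le C$ and $\|{\bf u}\|\le C$. For all large $t$ its spectra
averaged over $[0,t]$ have $d<\delta$, and
$|\frac12\|{\bf u}\|^2-{\cal E}|<\delta$ except during a fraction at most
$C\nu$ of that interval.}

The construction has two steps. We first steer the flow, using the low modes,
close to a shear wave of high wavenumber $K$. This step is a version, uniform
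in viscosity, of the controllability theorem of Agrachev and Sarychev
\cite{AgrSar06}, and we prove it by the scaling argument of \cite{GHM18}. It
does not by itself control time averages. The steering passes through very
energetic large-scale states, and for $K\ge2$ the wave is unstable at high
Reynolds number \cite{MesSin61}. The second step shows that, among a fixed
family of steering forces, there is one after which the energy stays at
wavenumber $K$ throughout its viscous lifetime, however small the viscosity.
The contribution of the steering to the averages then becomes negligible. This
step combines a topological argument of Wa\.zewski type \cite{Waz47} with the
monotonicity of the ratio of enstrophy to energy in planar flow. That ratio
and the associated invariant sets were studied in \cite{FoiSau84,CFKM97}.

We work with flows ${\bf u}=({\bf v},\theta)$ which depend only on $x_1$,
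$x_2$ and $t$, and we call the viscosity $\mu$ during the construction. Let
$\omega=\partial_1v_2-\partial_2v_1$, so that
${\bf v}={\bf v}[\omega]=(-\partial_2,\partial_1)\Delta^{-1}\omega$. Let
${\cal F}$ be the real span of the planar modes with $0<k\le\sqrt2$. For a
force ${\bf f}=({\bf v}[g],cg)$ with $g(t)\in{\cal F}$, Eq.~(\ref{NS}) becomes
\begin{equation}
\partial_t\omega+{\bf v}\cdot\nabla\omega=\mu\Delta\omega+g,\qquad
\partial_t\theta+{\bf v}\cdot\nabla\theta=\mu\Delta\theta+cg .
\label{reduced}
\end{equation}
It is classical that for square-integrable $(\omega,\theta)$ this system has a
unique global solution, which depends continuously on the data and is smooth
for $t>0$ \cite{ConFoi88}. While $c$ is constant, the difference
$\chi=\theta-c\omega$ is an unforced passive scalar. Hence
\begin{equation}
\|\chi(t)\|\le e^{-\mu t}\|\chi(0)\|,\qquad
2\mu\int_0^t\|\nabla\chi\|^2dt'\le\|\chi(0)\|^2 .
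\label{chi}
\end{equation}
The mode ${\bf k}$ carries energy
$\frac12(|\tilde\omega|^2/k^2+|\tilde\theta|^2)$ and helicity
$2\,{\rm Re}(\tilde\theta\tilde\omega^*)$. (This link between helicity and the
correlation of $\theta$ with $\omega$ is well known; see \cite{BBL17}.) If
$\theta=c\omega$, the relative helicity $H/2kE$ at $k=K$ is $2cK/(1+c^2K^2)$,
which takes every value in $[-1,1]$ for $|c|\le1/K$. Every target can
therefore be written as
\begin{equation}
E_*(K)=\tfrac12(K^{-2}+c_K^2)Z_K,\qquad H_*(K)=2c_KZ_K,
\qquad Z_K\ge0,\quad |c_K|\le1 .
\label{param}
\end{equation}
Only the values of $K$ with $Z_K>0$ will be used, and $n$ denotes their
number. For a pair $X=(\omega,\theta)$ let $[X]^2$ be the time average of
$\|\nabla X\|^2$. By the Cauchy--Schwarz inequality, the distance
(\ref{dist}) between the spectra of any two pairs satisfies
\begin{equation}
d(X,X')\le C\,[X-X']\,\big([X]+[X']\big)
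\label{pert}
\end{equation}
with an absolute constant $C$.

We will repeatedly compare $\omega$ with an approximate solution $W$. Put
$B(W)={\bf v}[W]\cdot\nabla W$, and let $R=\partial_tW+B(W)-\mu\Delta W-g$ be
the residual. The difference $y=\omega-W$ obeys
\[
\partial_ty+{\bf v}[\omega]\cdot\nabla y+{\bf v}[y]\cdot\nabla W
=\mu\Delta y-R .
\]
Since $\|{\bf v}[y]\|\le\|y\|$, we have
\begin{equation}
\frac12\frac{d}{dt}\|y\|^2+\mu\|\nabla y\|^2
\le\|\nabla W\|_\infty\|y\|^2+\|R\|\,\|y\| .
\label{diffineq}
\end{equation}
Gronwall's inequality then gives
\begin{equation}
\Big(\|y(t)\|^2+2\mu\int_0^t\|\nabla y\|^2dt'\Big)^{1/2}
\le e^{\int_0^t\|\nabla W\|_\infty dt'}
\Big(\|y(0)\|+\int_0^t\|R\|\,dt'\Big).
\label{compare}
\end{equation}

We now carry out the steering step. Let $W_0$ and $W_1$ be real trigonometric
polynomials of bounded degree which depend continuously on a parameter in a
compact set, and let $\eta>0$. {\it There are a duration $\tau$, a continuous
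and piecewise smooth path $W(t)$ of such polynomials from $W_0$ to $W_1$, and
a smooth force $g(t)\in{\cal F}$ vanishing near $t=0$ and $t=\tau$, such that}
\begin{equation}
J=\int_0^\tau\Big(\|\nabla W\|_\infty+\|\Delta W\|
+\|\partial_tW+B(W)-g\|\Big)dt\le\eta .
\label{cost}
\end{equation}
{\it The duration and the bound on the degree are independent of the
parameter, and $W$ and $g$ are jointly continuous in time and the parameter.}

To prove this, call a finite-dimensional space of polynomials {\it accessible}
if the claim holds whenever $W_1-W_0$ takes its values in that space. Paths
can be joined and their values of $J$ add, so a sum of accessible spaces is
accessible. The space ${\cal F}$ is accessible: take
$W=W_0+\beta(t/\tau)(W_1-W_0)$ and $g=\partial_tW$, where $\beta$ is a smooth
ramp from 0 to 1 which is constant near its ends. This gives $J=O(\tau)$.

Next let $\zeta$ be a continuous family in an accessible space, and consider
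\begin{equation}
W=W_0+\Lambda\zeta-\Lambda^2t\,B(\zeta),\qquad g=0,\qquad
0\le t\le\Lambda^{-2}.
\end{equation}
The terms of order $\Lambda^2$ cancel in $\partial_tW+B(W)$. The integrand of
Eq.~(\ref{cost}) is thus $O(\Lambda)$, and $J=O(1/\Lambda)$. We fix a large
$\Lambda$, precede this path by one which adds $\Lambda\zeta$, and follow it
by one which subtracts $\Lambda\zeta$. Both can be given arbitrarily small
$J$. The claim therefore holds for $W_1=W_0-B(\zeta)$.

If the modes ${\bf p}$ and ${\bf q}$ are accessible, we take
$\zeta=a\cos({\bf p}\cdot{\bf x}+\alpha)+\cos({\bf q}\cdot{\bf x}+\alpha')$,
where $a$ is any continuous real function of the parameter. Then
\begin{equation}
B(\zeta)=a\,(p_1q_2-p_2q_1)\Big(\frac1{q^2}-\frac1{p^2}\Big)
\sin({\bf p}\cdot{\bf x}+\alpha)\sin({\bf q}\cdot{\bf x}+\alpha').
\end{equation}
The four products with $\alpha,\alpha'\in\{0,\pi/2\}$ span the modes
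${\bf p}\pm{\bf q}$. These modes are thus accessible whenever ${\bf p}$ and
${\bf q}$ are not parallel and have different lengths. Starting from
${\cal F}$ and repeatedly adding $\pm(1,0)$ to $(\pm1,1)$, we obtain every
$(j,1)$. Adding $\pm(0,1)$ then gives every $(j,l)$ with $j\ne0$ and $l\ge0$.
Finally $(0,l)=(1,l)-(1,0)$ for $l\ge1$. Since $\pm{\bf k}$ label the same
real modes, all modes are accessible and the claim is proved.

The path and force just constructed do not involve the viscosity. Suppose that
$\mu\le1$ and that $e^\eta(\|\omega(0)-W_0\|+\eta)\le r$. By
Eq.~(\ref{compare}), the true solution driven by $g$ satisfies
\begin{equation}
\|\omega-W\|\le r\ \ \mbox{on }[0,\tau],\qquad
\mu\int_0^\tau\|\nabla\omega\|^2dt\le r^2+C\mu .
\label{steer}
\end{equation}
Here and below $C$ may depend on the family of paths, but not on $\mu$. The
same comparison, applied to two exact solutions, shows that $\omega(\tau)$
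depends continuously on the parameter.

We turn to the second step, which holds the energy at wavenumber $K$. Let
$P_<$, $P_K$ and $P_>$ project onto $k<K$, $k=K$ and $k>K$, and let $\phi$ be
a multiple of $\cos Kx_1$. Let $\xi$ range over the ball $\|\xi\|\le(K+2)r$ in
the finite-dimensional range of $P_<$, where $r>0$. Suppose that smooth
initial data $\omega_\xi$ depend continuously on $\xi$ in the norm
$\|\cdot\|$, and that
\begin{equation}
\|\omega_\xi-\phi-\xi\|\le r .
\label{family}
\end{equation}
{\it For every $\mu>0$ and every $0<T\le\infty$ there is a $\xi$ for which the
unforced solution starting from $\omega_\xi$ satisfies, up to time $T$,}
\begin{gather}
0\le Q(t)\equiv\|\omega\|^2-K^2\|{\bf v}\|^2\le r^2e^{-2\mu K^2t},
\label{Qbound}\\
2\mu\int_0^T\|\nabla(1-P_K)\omega\|^2dt\le(K^2+1)^2r^2 .
\label{hold}
\end{gather}
{\it If $T$ is finite we may also require $P_<\omega(T)=0$.}

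For the proof we write $Q=\sum_{\bf k}(1-K^2/k^2)|\tilde\omega|^2$. The planar
nonlinearity conserves both $\|\omega\|^2$ and $\|{\bf v}\|^2$, so
\begin{equation}
\frac{dQ}{dt}=-2\mu\sum_{\bf k}(k^2-K^2)|\tilde\omega|^2
=-2\mu K^2Q-2\mu\sum_{\bf k}k^2\Big(1-\frac{K^2}{k^2}\Big)^2|\tilde\omega|^2 .
\label{Qdot}
\end{equation}
In particular, once $Q$ is negative it stays negative. Because $k^2$ is an
integer,
\[
Q\le\|P_>\omega\|^2-K^{-2}\|P_<\omega\|^2 .
\]
Equation~(\ref{family}) then gives $Q(0)\le r^2$ for every $\xi$. On the
boundary of the ball it gives $\|P_<\omega_\xi\|\ge(K+1)r$, and hence
$Q(0)<0$. For such $\xi$ we have $Q(t)<0$ at all times, which forces
$P_<\omega(t)\ne0$.

The map $\xi\mapsto P_<\omega(t)$ thus varies continuously with $t$ and never
vanishes on the boundary of the ball. Its Brouwer degree is independent of
$t$. At $t=0$ the map is within $r$ of the identity, so the degree is one. For
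each finite $T$ there is consequently a $\xi$ with $P_<\omega(T)=0$. (For
$K=1$ this is trivial, since $P_<=0$.) This solution has $Q(T)\ge0$, and
therefore $Q\ge0$ on $[0,T]$. The sets of $\xi$ with $Q\ge0$ on $[0,T]$ are
compact, nonempty and decreasing in $T$, so a common point serves for
$T=\infty$. The upper bound in Eq.~(\ref{Qbound}) follows from
Eq.~(\ref{Qdot}). Integrating Eq.~(\ref{Qdot}) with $Q\ge0$, and using
$|1-K^2/k^2|\ge1/(K^2+1)$ for $k\ne K$, gives Eq.~(\ref{hold}).

We can now prove (I). For each $K$ we take $\|\phi\|^2=2K^2Z_K$ and steer from
rest towards $\phi+\xi$, with $\eta e^\eta\le r\le1$. Equation~(\ref{steer})
supplies the hypothesis (\ref{family}), and we choose $\xi$ as above for an
infinite holding time. We call the resulting solution $\Omega(t)$, $t\ge0$, a
{\it pulse}. It is unforced after time $\tau$, and it obeys
$\|\Omega\|\le Ce^{-\mu t}$ and
\[
2\mu\int_\tau^\infty\|\nabla\Omega\|^2dt=\|\Omega(\tau)\|^2=2K^2Z_K+O(r).
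\]
Combining this with Eqs.~(\ref{steer}) and (\ref{hold}), we find
\begin{equation}
\begin{split}
\mu\int_0^\infty\|P_K\Omega\|^2dt&=Z_K+O(r)+o(1),\\
\mu\int_0^\infty\|\nabla(1-P_K)\Omega\|^2dt&=O(r^2)+o(1).
\end{split}
\label{pulse}
\end{equation}
The constants in $O(\cdot)$ depend only on the target, and $o(1)$ refers to
$\mu\to0$ at fixed $r$.

To string pulses together we need to know how much they can amplify a
disturbance. We claim that
\begin{equation}
\int_0^\infty\|\nabla\Omega\|_\infty dt\le\Gamma\equiv C\mu^{-11/6}.
\label{Gamma}
\end{equation}
Any exponent below 2 would do. Let
$L=\partial_t+{\bf v}[\Omega]\cdot\nabla-\mu\Delta$ and $G=|\nabla\Omega|^2$.
Let $Y$ and $M$ be the maxima of $|\nabla\Omega|$ and
$|\nabla{\bf v}[\Omega]|$ over space and an arbitrary interval $[0,t_1]$. Then
\[
L\Omega^2=-2\mu G+2g\Omega,\qquad LG\le2MG+2|\nabla g|Y .
\]
The maximum principle gives $\|\Omega\|_\infty\le C$. Applied to
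$G+M\Omega^2/\mu$, which starts from zero, it gives $Y^2\le C(Y+M/\mu)$. The
Schauder estimate for the Laplacian gives
$\|\nabla{\bf v}[\Omega]\|_\infty\le C\|\Omega\|_{C^{1/2}}
\le C\|\Omega\|_\infty^{1/2}\|\nabla\Omega\|_\infty^{1/2}$, so that
$M\le CY^{1/2}$. Hence $Y\le C\mu^{-2/3}$ and $M\le C\mu^{-1/3}$, uniformly in
$t_1$.

To obtain decay, take $t_0\ge\tau$. On $[t_0,t_0+1]$ we have
\[
L\Big((t-t_0)G+\frac{1+2M}{2\mu}\,\Omega^2\Big)\le0 ,
\]
and therefore
$\|\nabla\Omega(t_0+1)\|_\infty\le C\mu^{-2/3}\|\Omega(t_0)\|_\infty$. In two
dimensions
$\|\Omega\|_\infty\le C\|\Omega\|^{1/2}\|\nabla\Omega\|_\infty^{1/2}$. It
follows that $\|\nabla\Omega\|_\infty\le C\mu^{-1}e^{-\mu t/2}$, the times
$t\le\tau+1$ being covered by the bound on $Y$. The geometric mean of the two
bounds on $\|\nabla\Omega\|_\infty$ is $C\mu^{-5/6}e^{-\mu t/4}$, and its
integral gives Eq.~(\ref{Gamma}).

We now apply the forces of the $n$ pulses in turn, each with its own $c=c_K$,
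and repeat periodically. Each is allotted a time slot of length
\begin{equation}
T=\frac{\nu^2}{n\mu^3},\qquad\mbox{so that}\qquad
\frac{\Gamma}{\mu T}\to0\ \ \mbox{as }\mu\to0 .
\label{slot}
\end{equation}
In each slot we measure time from its beginning and put $y=\omega-\Omega$.
Equation~(\ref{diffineq}), with $R=0$ and $\|y\|\le\|\nabla y\|$, gives
$\|y(T)\|\le e^{\Gamma-\mu T}\|\omega(0)\|$. Together with Eq.~(\ref{chi})
this yields
\[
\|X(T)\|\le Ce^{\Gamma-\mu T}\|X(0)\|+Ce^{-\mu T}.
\]
For small $\mu$, every slot maps the ball $\|X\|\le e^{-\mu T/2}$ into itself.
The map over a whole period is continuous, and it is compact by parabolic
smoothing. Schauder's fixed point theorem therefore gives a periodic solution,
which is smooth. By Eqs.~(\ref{chi}) and (\ref{compare}) it satisfies, in
every slot,
\begin{equation}
\mu\int_0^T\big(\|\nabla y\|^2+\|\nabla\chi\|^2\big)dt\le Ce^{2\Gamma-\mu T}.
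\label{close}
\end{equation}

With $A=\nu/\mu$, the field $A{\bf u}({\bf x},At)$ solves Eq.~(\ref{NS}) with
the required viscosity $\nu$ and with force $A^2{\bf f}({\bf x},At)$. Its
quadratic time averages equal $A^2/(nT)=\mu$ times the corresponding integrals
over the $n$ slots. We use Eq.~(\ref{pert}) to compare it with the pair which
equals $(P_K\Omega,c_KP_K\Omega)$ in slot $K$, rescaled in the same way. The
parts of the integrals (\ref{pulse}) beyond $T$ are exponentially small.
Equations~(\ref{param}), (\ref{pulse}) and (\ref{close}) then give
$d=O(r)+o(1)$. Choosing first $r$ and then $\mu$ small makes $d<\delta$.

It remains to show that this solution attracts all others, including fully
three-dimensional ones. We use the energy method of Serrin \cite{Serrin}, in
the variables before rescaling. The difference ${\bf w}$ between a
Leray--Hopf solution and a smooth solution ${\bf u}$ with the same force
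satisfies, in time-integrated form,
\[
\frac12\frac{d}{dt}\|{\bf w}\|^2+\mu\|\nabla{\bf w}\|^2
\le\langle|\nabla{\bf u}|\,|{\bf w}|^2\rangle .
\]
In each slot we write ${\bf u}=({\bf v}[\Omega],c_K\Omega)+{\bf z}$, where
${\bf z}=({\bf v}[y],c_Ky+\chi)$. The first part contributes at most
$C\|\nabla\Omega\|_\infty\|{\bf w}\|^2$ to the right side. For the second part
we apply Ladyzhenskaya's inequality
$\|{\bf w}\|_{L^4}^2\le C\|{\bf w}\|_{L^2}\|{\bf w}\|_{H^1}$ on each plane of
constant $x_3$. Since ${\bf z}$ does not depend on $x_3$, this gives
\[
\langle|\nabla{\bf z}|\,|{\bf w}|^2\rangle
\le C\|\nabla{\bf z}\|\,\|{\bf w}\|\,\|\nabla{\bf w}\|
\le\frac\mu2\|\nabla{\bf w}\|^2+\frac C\mu\|\nabla{\bf z}\|^2\|{\bf w}\|^2 .
\]
By Eqs.~(\ref{Gamma}) and (\ref{close}), the resulting growth exponent for
$\|{\bf w}\|$ over one slot is at most
\[
C\Gamma+C\mu^{-2}e^{2\Gamma-\mu T}-\mu T/2 .
\]
By Eq.~(\ref{slot}) this is below $-\mu T/4$ for small $\mu$. This completes
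the proof of (I).

We deduce (II) by superposing statistics. The two helical spectra
$\frac12(E\pm H/2k)$ may be regarded as a single nonnegative spectrum
$S(\kappa)$ of the signed wavenumber $\kappa=\pm k$. Let $S_*$ be the
prescribed one, and put $\lambda_0=k_f/3$. For $|\kappa|\ge\lambda_0$ let $K$
be the integer part of $|\kappa|/\lambda_0$ and let $\lambda=|\kappa|/K$, so
that $\lambda_0\le\lambda<2\lambda_0$.

Given $a>0$ and $\delta>0$, we use (I) to choose one solution for each $K$ and
each sign. Its target has energy $a$ and helicity $\pm2Ka$ on the single shell
$K$, and its error is $d<a\delta$. We take the solution with the sign of
$\kappa$ and dilate it to $\lambda{\bf u}(\lambda{\bf x},\lambda^2t)$. This
solves Eq.~(\ref{NS}) with the same viscosity and is forced at
$k\le\sqrt2\lambda<k_f$. Uniformly random shifts in time and space, followed
by a uniformly random rotation, turn it into a stationary, homogeneous,
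isotropic ensemble. The spectrum of this ensemble is the measure
\begin{equation}
a\lambda^2\Big({\sf D}_\kappa+\sum_b\epsilon_b\,{\sf D}_{\lambda b}\Big),
\qquad\sum_b|\epsilon_b|\le\delta .
\label{block}
\end{equation}
Here ${\sf D}_\kappa$ is a unit point mass at $\kappa$, and $b$ runs over the
signed lattice radii, so that $|b|\ge1$. The errors $\epsilon_b$ depend on
$\kappa$ only through $K$ and the sign.

Let $\varepsilon_>>0$ and $h_>$ be the parts of the prescribed dissipation
rates which must come from $k>k_m$. Choose $k_1>k_m$ with
$2k_1\varepsilon_>>|h_>|$, and define
\[
I=\{\lambda_0\le|\kappa|\le k_m\},\qquad I_\pm=\pm[k_1,k_1+\lambda_0].
\]
We select the ensemble labeled $\kappa$ with probability
$\rho(\kappa)\,d\kappa/(a\lambda^2)$. The weight $\rho$ is bounded on $I$,
equals constants $\rho_\pm$ on $I_\pm$, and vanishes elsewhere. The spectrum
of the mixture on $I$ and its two dissipation rates above $k_m$ depend
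linearly on $(\rho|_I,\rho_+,\rho_-)$. They define an operator ${\cal L}$ on
$L^\infty(I)\times\mathbb{R}^2$. Without the errors in Eq.~(\ref{block}) this
operator would be
\begin{equation}
{\cal L}_0(\rho|_I,\rho_+,\rho_-)
=\big(\rho|_I,\ m_2(\rho_++\rho_-),\ m_3(\rho_+-\rho_-)\big),
\end{equation}
where $m_2=2\nu\int_{I_+}\kappa^2d\kappa$ and
$m_3=4\nu\int_{I_+}\kappa^3d\kappa\ge2k_1m_2$. The operator ${\cal L}_0$ is
invertible. The weights ${\cal L}_0^{-1}(S_*,\varepsilon_>,h_>)$ have a
positive lower bound, by the strict Schwarz inequality on the compact set $I$
and by the choice of $k_1$.

Only finitely many intervals of constant $K$ and sign are involved. On each of
them the map $\kappa\mapsto\lambda b=|\kappa|b/K$ has slope at least $1/K$ in
magnitude, so it increases the maximum of a density by at most a factor $K$.
The errors in Eq.~(\ref{block}) thus contribute a spectral density of size
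$O(\delta)\sup|\rho|$. They contribute the same order to the two dissipation
rates, because of the weight $k^2$ in Eq.~(\ref{dist}). Hence
$\|{\cal L}-{\cal L}_0\|=O(\delta)$, with a constant independent of $a$. For
small $\delta$ the Neumann series solves
\[
{\cal L}(\rho|_I,\rho_+,\rho_-)=(S_*,\varepsilon_>,h_>)
\]
exactly, with positive weights which are bounded independently of $a$.

None of these ensembles has energy at $|\kappa|<\lambda_0$. In that range we
use the steady waves ${\bf u}=\sqrt{2a}\,(\sin\kappa x_3,\cos\kappa x_3,0)$
with force $\nu\kappa^2{\bf u}$. They are randomly shifted and rotated, and
are selected with probability $S_*(\kappa)\,d\kappa/a$. For large $a$ the
total probability used is less than one, and we assign the remainder to the
fluid at rest. This proves (II).

For (III) we set $\mu=\nu\le1$ and move to the next shell before the energy
has decayed appreciably. Fix a small $s>0$. Starting from rest, we visit the
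$n$ shells cyclically, with amplitudes and holding times
\begin{equation}
\|\phi_K\|^2=\frac{{\cal E}Z_K}{E_*(K)},\qquad
T_K=\frac s\nu\,\frac{E_*(K)}{\cal E}.
\label{cycle}
\end{equation}
Each pair $(\phi_K,c_K\phi_K)$ has energy ${\cal E}$, and the average of their
spectra with weights $T_K$ is the target. Let $\sigma=\min_K\nu T_K$. Choose
$N'>N$ so large that
\[
\vartheta=e^{-\sigma}(1-N^2/N'^2)^{-1/2}<1 .
\]
For $0<r\le1/(N+3)$ choose $\eta$ with $e^\eta(\vartheta r+\eta)\le r$. Let
$P'$ project onto $k\le N'$.

Suppose that at the start of a steering stage
\begin{equation}
\|\omega\|\le1+\max_K\|\phi_K\|,\qquad\|(1-P')\omega\|\le\vartheta r .
\label{induct}
\end{equation}
We steer along a path from $W_0=P'\omega$ through zero to $\phi_K+\xi$, with
total $J\le\eta$. The pairs $(W_0,\xi)$ lie in a fixed compact set. The
duration of this stage and the bounds on $W$ and $g$ are therefore independent
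of $\nu$ and of the cycle. Equation~(\ref{steer}) again gives
Eq.~(\ref{family}), and we choose $\xi$ for the holding time $T_K$. At the end
of that time $P_<\omega=0$, so Eq.~(\ref{Qbound}) gives
\[
(1-N^2/N'^2)\,\|(1-P')\omega\|^2\le Q\le r^2e^{-2\sigma}.
\]
Also $\|\omega\|\le\|\phi_K\|+(K+3)r$. Thus Eq.~(\ref{induct}) is restored,
and the process continues for all time.

We change $c$ to its new value $c_K$ at the moment when the path passes
through zero. There $g$ vanishes and $\|\omega\|\le r$, so
$\chi=\theta-c\omega$ changes by at most $2r$ in norm. Between changes
Eq.~(\ref{chi}) applies, and each hold multiplies $\|\chi\|$ by at most
$e^{-\sigma}$. Hence $\|\chi\|\le2r/(1-e^{-\sigma})$ at all times, and
$\nu\int\|\nabla\chi\|^2dt=O_s(r^2)$ over each cycle. The subscript indicates
that the constant may depend on $s$.

During a hold, the enstrophy balance and Eq.~(\ref{hold}) give
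$\|\omega\|^2=\|\phi_K\|^2+O(s)+O(r)$, while Eq.~(\ref{Qbound}) gives
$K^2\|{\bf v}\|^2=\|\omega\|^2+O(r^2)$. The total energy is therefore
${\cal E}+O(s)+O_s(r)$ throughout every hold. The holds of one cycle last
$s/\nu$, and its steering stages last a time independent of $\nu$. We apply
Eq.~(\ref{pert}) with $X'=(P_K\omega,c_KP_K\omega)$ during the holds and
$X'=0$ during the steering. Equations~(\ref{steer}), (\ref{hold}) and
(\ref{cycle}) give $d=O(s)+O_s(r)+o(1)$ over every cycle, where $o(1)$ refers
to $\nu\to0$. A final incomplete cycle is negligible for large $t$. Choosing
$s$, then $r$, and then $\nu_0$ small proves (III).

With these results we return to the time-scales. Let $t_E(k)$ and $t_H(k)$ be
any positive continuous functions for $k\ge k_f$. As in Pao's treatment of the
energy cascade \cite{Pao65}, Eqs.~(\ref{flux}) and (\ref{times}) can be
integrated, with the result
\begin{equation}
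\begin{split}
E(k)&=\frac{\varepsilon_0\,t_E(k)}{k}
\exp\Big(-2\nu\int_{k_f}^kq\,t_E(q)\,dq\Big),\\
H(k)&=\frac{h_0\,t_H(k)}{k}
\exp\Big(-2\nu\int_{k_f}^kq\,t_H(q)\,dq\Big).
\end{split}
\label{pao}
\end{equation}
Here $\varepsilon_0>0$ and $h_0\ne0$ are the fluxes through $k_f$. We continue
the spectra below $k_f$ as $E\propto k^2$ and $H\propto k^3$. We choose
$\varepsilon$ and $h$ by adding to $\varepsilon_0$ and $h_0$ the dissipation
in that range, which is $O(\nu)$. Statement (II) then shows that {\it every
pair of transfer times for which Eq.~(\ref{pao}) obeys the strict Schwarz
inequality is realized exactly on $[k_f,k_m]$.} The wavenumber $k_m$ can be
placed arbitrarily deep in the dissipation range, and the energy beyond it is
at most $\varepsilon/(2\nu k_m^2)$.

In particular, let $0<h_0<2k_f\varepsilon_0$, let $C_1$ and $C_2$ be any
positive constants, and take
\begin{equation}
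t_E=t_H=\max\big(C_1\varepsilon_0^{-1/3}k^{-2/3},\ C_2h_0^{-1/3}k^{-1/3}\big).
\label{ktm}
\end{equation}
The relative helicity is $h_0/(2k\varepsilon_0)<1$, so this choice is
realized. Both spectra scale as $k^{-5/3}$ between $k_f$ and
$k_c=(C_1/C_2)^3h_0/\varepsilon_0$, if $k_c>k_f$. At larger wavenumbers they
are, up to a factor $1+O(\nu)$,
\begin{equation}
E(k)=C_2\,\varepsilon_0h_0^{-1/3}k^{-4/3}
e^{-\frac65C_2(k/k_h)^{5/3}},\qquad
H(k)=\frac{h_0}{\varepsilon_0}E(k),
\label{43}
\end{equation}
with $k_h=(h_0/\nu^3)^{1/5}$. For $k\ll k_h$ in this range both transfer times
are a constant multiple of $\tau_H$. The mean energy stays bounded as
$\nu\to0$ if we take $k_m\ge k_h$. The two scaling ranges, the helical
transfer time and the cutoff proposed in \cite{KTM04} are thus all present in
an exact Navier--Stokes ensemble.

The same results show that the bottleneck cannot be attributed to helicity on
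the strength of the equations and their symmetries. In (II) we may keep the
energy spectrum (\ref{43}) and prescribe $H_*=0$ and $h=0$. It was suggested
in \cite{KTM04} that local helicity could act even when the mean helicity
vanishes. However, if $H_*=0$ in (I) or (III), then every $c_K$ and the field
$\theta$ vanish. The helicity density is then zero at every point and time,
while the energy spectrum is still arbitrary. Conversely, (II) allows a
relative helicity as close to one as we please at every $k\le k_m$, together
with a pure $k^{-5/3}$ inertial range. A constant helicity flux therefore does
not force parity to be restored.

Strongly helical inertial ranges have been produced before by injecting
helicity at all scales, in simulations \cite{KPSB15} and in shell models
\cite{SGFS15}. Prescribed energy spectra have been maintained in truncated
planar flow by feedback on individual shells \cite{FLM15}. Rigorous examples
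of anomalous dissipation \cite{BruDeL23,ChePen25} use the same class of
three-component flows as we do. They keep the velocity and force bounded as
$\nu\to0$, but their forces act at arbitrarily small scales and the pair of
spectra is not freely prescribed. To our knowledge, the spectra attainable
with a force of fixed bandwidth have not previously been characterized.

Our flows are nevertheless very different from developed turbulence. Outside
the short steering stages they occupy essentially one shell at a time, and the
ensembles in (II) are not ergodic. These ensembles extend Landau's objection
to a universal Kolmogorov constant \cite{Frisch95} to the whole of both
spectra. Some intermittency is unavoidable in a statement as general as (I).
If ${\bf u}^<$ is the part of the velocity in the forced band, the energy flux
out of that band is
$-\overline{\langle u_iu_j\partial_ju_i^<\rangle}
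\le C\,\overline{\|{\bf u}\|^3}$.
A target whose flux greatly exceeds ${\cal E}^{3/2}$ thus requires large
fluctuations of the energy. Statement (III) removes those fluctuations, but
its dissipation is proportional to $\nu$. We have not shown that
Eq.~(\ref{43}) can be sustained as $\nu\to0$ with fixed fluxes and uniformly
bounded higher moments, nor have we determined the spectrum produced by a
generic force.

We finally consider the wavenumbers at which the two cascades end. Keep the
same $\varepsilon_0$, $h_0$ and $k_f$ as in Eq.~(\ref{ktm}), and take
\begin{equation}
t_E=C_1\varepsilon_0^{-1/3}k^{-2/3},\qquad t_H=(k/k_f)^\gamma\,t_E,
\qquad0\le\gamma\le1 .
\label{gamma}
\end{equation}
Since $t_H\ge t_E$, the relative helicity in Eq.~(\ref{pao}) is at most
$(k/k_f)^{\gamma-1}h_0/(2k_f\varepsilon_0)<1$. Each of these cascades is
therefore realized. The exponential factors in Eq.~(\ref{pao}) show that the
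energy flux ends at the Kolmogorov wavenumber
$(\varepsilon_0/\nu^3)^{1/4}$, while the helicity flux ends at a wavenumber
proportional to $\nu^{-3/(4+3\gamma)}$. As Table~\ref{cases} shows, the values
$\gamma=0$, $1/3$ and $1$ give the helicity cutoffs proposed in \cite{CCE03},
\cite{KTM04} and \cite{DitGiu01}. All three, and every scaling between them,
occur with the same viscosity, forcing band and inertial-range fluxes. Any
argument which selects one of them must therefore use information beyond
Eq.~(\ref{NS}), stationarity, homogeneity, isotropy and the confinement of the
force to large scales.

\begin{table}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
& $t_E$ & $t_H$ & $E(k)$ & $H(k)$ & end of $\Pi_E$ & end of $\Pi_H$\\
\hline
Eq.~(\ref{ktm}), $k>k_c$ & $k^{-1/3}$ & $k^{-1/3}$ & $k^{-4/3}$ &
$k^{-4/3}$ & $\nu^{-3/5}$ & $\nu^{-3/5}$\\
Eq.~(\ref{gamma}), $\gamma=0$ & $k^{-2/3}$ & $k^{-2/3}$ & $k^{-5/3}$ &
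$k^{-5/3}$ & $\nu^{-3/4}$ & $\nu^{-3/4}$\\
Eq.~(\ref{gamma}), $\gamma=1/3$ & $k^{-2/3}$ & $k^{-1/3}$ & $k^{-5/3}$ &
$k^{-4/3}$ & $\nu^{-3/4}$ & $\nu^{-3/5}$\\
Eq.~(\ref{gamma}), $\gamma=1$ & $k^{-2/3}$ & $k^{1/3}$ & $k^{-5/3}$ &
$k^{-2/3}$ & $\nu^{-3/4}$ & $\nu^{-3/7}$\\
\hline
\end{tabular}
\caption{Inertial-range scalings and cutoff wavenumbers of four joint
cascades realized by statement (II) with the same $\nu$, $k_f$,
$\varepsilon_0$ and $h_0$.\label{cases}}
\end{table}

\end{document}
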